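\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The divergence in H\"older-$\alpha$ domains]
{A short construction of a right inverse of the divergence
for H\"older-$\alpha$ domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a bounded Lipschitz domain, every $f\in L^p$, $1<p<\infty$, with zero
integral is the divergence of a vector field in $W_0^{1,p}$. This fails in
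H\"older-$\alpha$ domains. Dur\'an and L\'opez Garc\'{\i}a found the right
substitute for simply connected planar domains: the estimate loses the power
$1-\alpha$ of the distance to the boundary.

We give a short proof of their theorem by explicit convolution formulas. It
uses only the one-dimensional maximal theorem and the unweighted
Calder\'on--Zygmund inequality for the Laplacian. The proof works in every
dimension, needs neither simple connectivity nor any assumption on the measure
of the boundary, and gives a solution which is a limit of compactly supported
fields.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $\Om\subset\R^n$, $n\ge2$, be a bounded domain and let $1<p<\infty$. We
write $p'$ for the conjugate exponent and $d$ for the distance to the boundary.

The variational treatment of the Stokes equations leads to the following
problem. Given $f\in L^p(\Om)$ with zero integral, find
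$\uu\in W_0^{1,p}(\Om)^n$ such that
\begin{equation}
\label{problem}
\di\uu=f\quad\text{in }\Om,
\qquad
\|D\uu\|_{L^p(\Om)}\le C\|f\|_{L^p(\Om)}.
\end{equation}
Bogovskii's integral formula \cite{B} solves it in Lipschitz domains, and a
generalization of that formula does so in John domains \cite{ADM}. An external
cusp is an obstruction, as follows already from the work of Friedrichs
\cite{F}. In a H\"older $\alpha$ domain, therefore, the estimate has to be
weakened.

Dur\'an and L\'opez Garc\'{\i}a \cite[Theorems 3.1 and 3.2]{DL} showed that, in
a simply connected planar H\"older $\alpha$ domain, the equation has a solution
which is constant on the boundary in a weak sense and satisfies
\begin{equation}
\label{weighted}
\|d^{\beta-\alpha}D\uu\|_{L^p(\Om)}\le C\|d^{\beta-1}f\|_{L^p(\Om)}.
\end{equation}
They allow $\beta=1$ and, if $\partial\Om$ is a $1$-set (that is, Ahlfors
regular of dimension one), every $\beta\in[\alpha,1]$ with $\beta>1-1/p$.
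Starting from the improved Poincar\'e inequality of \cite{ADL}, they prove a
weighted Korn inequality, obtain a symmetric tensor by duality, and recover
$\uu$ through stream functions. For $\beta<1$ they also use singular integrals
with Muckenhoupt weights.

Later proofs work in any dimension by reducing the problem to cubes. Dur\'an,
Muschietti, Russ and Tchamitchian \cite{DMRT} first find a solution in a
weighted Lebesgue space, by duality from a weighted Poincar\'e inequality. They
use it to split $f$ into pieces with zero integral supported in Whitney cubes,
and then solve \eqref{problem} in each cube. See \cite{ACD} for more on this
method, and \cite{SS} for time dependent H\"older domains. L\'opez Garc\'{\i}a
\cite{L} treats H\"older domains in $\R^n$ by arranging cubes of Whitney type
in a tree and controlling the splitting with a Hardy type operator.
L\'opez-Garc\'{\i}a and Ojea \cite{LO} reach every $\beta<1+\alpha/p'$ by means
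of a weighted discrete Hardy inequality on trees.

Here we prove \eqref{weighted} for every $\beta\le1$ and every H\"older
$\alpha$ domain in $\R^n$, which includes all the cases in \cite{DL}. This
generality is known from \cite{L,LO}; our contribution is the proof. It has two
steps.
\begin{enumerate}
\item We cut $f$ into \emph{finitely many} pieces and translate each piece
rigidly, along a polygonal path, into one fixed cube. The flux of this motion,
plus an elementary field in the cube, is a solution $\vv$ of $\di\vv=f$. Mass
passing through $x$ has travelled a distance at most $Cd(x)^\alpha$, so the
flux divided by $d^\alpha$ is bounded by a one-dimensional maximal function.
\item We mollify $\vv$ at scale $2^k$ in the layer where $d\simeq 2^k$, and
restore its divergence with the gradient of a Newtonian potential. If the
mollifier is radial, this potential vanishes away from the layer. Hence the
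whole layer is treated by one convolution formula, whatever its shape.
\end{enumerate}
Thus no Whitney cubes, chains or trees are needed, and no Poincar\'e or Korn
inequality, duality argument or Muckenhoupt weight. Nor do we assume that
\eqref{problem} is solvable in a cube or a ball. The theorem for Lipschitz
domains is obtained as the case $\alpha=\beta=1$.

Several ideas come from earlier work. Solving first in a Lebesgue space and
then multiplying that solution by a partition of unity is the scheme of
\cite{DMRT}. Integration along paths, which there vary from point to point,
underlies \cite{B,ADM,DMRT}. One-dimensional inequalities across a H\"older
graph were used for the improved Poincar\'e inequality by Boas and Straube
\cite{BS}, and for the divergence in \cite{SS}. Our regularization formula is a
variant of the classical homotopy between the identity and a smoothing operator
\cite{dR}.

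Section \ref{prelim} fixes the notation, states the two classical results that
we use, and gives the regularization formula. The main theorem is proved in
Section \ref{inverse}. In Section \ref{cusps}, which is not needed for that
proof, we recover the results of \cite{DL} on power type cusps, including the
optimality of the weight.

\section{Preliminaries and regularization of vector fields}
\label{prelim}

Functions on $\Om$ are extended by zero to $\R^n$. In particular
$d(x)=\dist(x,\R^n\setminus\Om)$, which is $1$-Lipschitz and is positive
exactly on $\Om$. The norm of $L^p(\R^n)$ is written $\|\cdot\|_p$. As in
\cite{DL}, the spaces $L^p(\Om,\gamma)$ and $W^{1,p}(\Om,\gamma)$,
$\gamma\in\R$, have the norms
$$
\|u\|_{L^p(\Om,\gamma)}=\|u\,d^\gamma\|_{L^p(\Om)},
\qquad
\|u\|_{W^{1,p}(\Om,\gamma)}
=\|u\|_{L^p(\Om,\gamma)}+\|\nabla u\|_{L^p(\Om,\gamma)}.
$$
The closure of $C_0^\infty(\Om)$ in the second space is
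$W_0^{1,p}(\Om,\gamma)$. Since $d$ is bounded,
\begin{equation}
\label{embedding}
\|u\|_{L^p(\Om,\mu)}\le C\|u\|_{L^p(\Om,\gamma)}
\qquad\text{if }\gamma\le\mu .
\end{equation}
So for $\gamma\le0$ the functions in $L^p(\Om,\gamma)$ belong to $L^p(\Om)$,
and those with zero integral form the subspace $L_0^p(\Om,\gamma)$. Unless
otherwise stated, constants depend only on $\Om$ and the exponents.

A bounded connected open set $\Om$ is a \emph{H\"older $\alpha$ domain},
$0<\alpha\le1$, if for each $z\in\partial\Om$ there are $R>0$, orthonormal
coordinates $x=(x',x_n)$, and a function $h:\R^{n-1}\to\R$ with
$|h(x')-h(y')|\le H|x'-y'|^\alpha$, such that
\begin{equation}
\label{chart}
\Om\cap B(z,R)=S\cap B(z,R),\qquad\text{where } S=\{x: x_n>h(x')\}.
\end{equation}

We use two classical results. First, for a unit vector $e$,
\begin{equation}
\label{HL}
\|M_eF\|_p\le C(p)\|F\|_p,
\qquad\text{where }
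M_eF(x)=\sup_{r>0}\frac1r\int_0^r|F(x-te)|\,dt .
\end{equation}
This is the Hardy--Littlewood maximal theorem \cite[Chapter I, Theorem 1]{S}
applied on each line parallel to $e$. Second, let $\Gamma$ be the radial
fundamental solution of the Laplacian. If $F\in L^p(\R^n)$ has compact support,
then $\Gamma*F\in W^{2,p}_{loc}(\R^n)$ and
\begin{equation}
\label{CZ}
\Delta(\Gamma*F)=F,\qquad \|D^2(\Gamma*F)\|_p\le C(n,p)\|F\|_p .
\end{equation}
This is the Calder\'on--Zygmund inequality \cite[Theorem 9.9]{GT}.

The following lemma gains one derivative without changing the divergence, and
enlarges the support only slightly. Fix a \emph{radial} function
$\eta\in C_0^\infty(B(0,1))$ with $\int\eta=1$, and put
$\eta_r(x)=r^{-n}\eta(x/r)$.

\begin{lemma}
\label{regularization}
Let $\ww\in L^p(\R^n)^n$ have compact support, let $g=\di\ww$ belong to
$L^p(\R^n)$, and let $r>0$. Then the field
$$
T_r\ww=\eta_r*\ww+\nabla\Gamma*(g-\eta_r*g)
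$$
vanishes at distance greater than $r$ from $\supp\ww$, has divergence $g$, and
satisfies
$$
r^{-1}\|T_r\ww\|_p+\|DT_r\ww\|_p
\le C(n,p)\bigl(r^{-1}\|\ww\|_p+\|g\|_p\bigr).
$$
\end{lemma}

\begin{proof}
By \eqref{CZ} and Young's inequality we have
$\di T_r\ww=\eta_r*g+(g-\eta_r*g)=g$ and
$\|DT_r\ww\|_p\le Cr^{-1}\|\ww\|_p+C\|g\|_p$.

The second term of $T_r\ww$ equals $K_r*g$, where
$K_r=\nabla\Gamma-\eta_r*\nabla\Gamma$. Since $\nabla\Gamma$ is harmonic away
from the origin and $\eta$ is radial, the mean value property gives $K_r(x)=0$
for $|x|>r$. This proves the claim on the support. Finally, $\nabla\Gamma$ is
locally integrable and homogeneous of degree $1-n$, so
$K_r(x)=r^{1-n}K_1(x/r)$ and $\|K_r\|_1=Cr$. Hence
$\|T_r\ww\|_p\le C\|\ww\|_p+Cr\|g\|_p$.
\end{proof}

\section{Construction of the right inverse in H\"older $\alpha$ domains}
\label{inverse}

Throughout this section $\Om\subset\R^n$ is a H\"older $\alpha$ domain and $Q$
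is a fixed open cube with $\overline Q\subset\Om$. The H\"older condition is
used only in the next lemma.

\begin{lemma}
\label{paths}
There is a finite partition of $\Om$ into Borel sets $E$, each with a polygonal
path $\sigma:[0,L]\to\R^n$, $L>0$, parametrized by arc length, such that
$\sigma(0)=0$, $E+\sigma(L)\subset Q$, and
\begin{equation}
\label{geometry}
d(y)\le C\,d(x)\quad\text{and}\quad t\le C\,d(x)^\alpha
\end{equation}
whenever $x=y+\sigma(t)$ with $y\in E$ and $0\le t\le L$.
\end{lemma}

\begin{proof}
As $\overline\Om$ is compact and the required properties pass to subsets of
$E$, it suffices to find, for each $z\in\overline\Om$, a path that works for
$E=\Om\cap B(z,\rho)$ with some $\rho>0$.

If $z\in\Om$, let $z+\sigma$ be a nonconstant polygonal path in $\Om$ from $z$
to the center of $Q$. For small $\rho$ the paths $y+\sigma$, $y\in B(z,\rho)$,
end in $Q$ and stay in one compact subset of $\Om$. On that set $d$ is bounded
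below, so \eqref{geometry} holds.

If $z\in\partial\Om$, use the coordinates in \eqref{chart}, let $\rho\le a:=R/4$,
and put $\sigma(t)=te_n$ for $0\le t\le a$. The point $z+ae_n$ lies in $\Om$,
and from there we continue the path as in the first case, reducing $\rho$ if
necessary. It remains to check \eqref{geometry} for $x=y+te_n$ with $t\le a$.
Both $x$ and $y$ lie in $B(z,R/2)$, where $d=\dist(\cdot,\R^n\setminus S)$
because $z$ belongs neither to $\Om$ nor to $S$. Choose $\xi\notin S$ with
$|x-\xi|=d(x)$. Then $\xi-te_n\notin S$, and so $d(y)\le d(x)$. Moreover
$y_n>h(x')$ and $\xi_n\le h(\xi')$, whence
$$
t=x_n-y_n\le (x_n-\xi_n)+h(\xi')-h(x')
\le d(x)+H\,d(x)^\alpha\le C\,d(x)^\alpha .
$$
This proves \eqref{geometry}.
\end{proof}

Moving $f$ along these paths gives a solution in a weighted Lebesgue space.

\begin{lemma}
\label{transport}
Let $\gamma\le0$ and $f\in L_0^p(\Om,\gamma)$. There is a field $\vv$,
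depending linearly on $f$ and vanishing outside $\Om$, such that $\di\vv=f$ in
the sense of distributions in $\R^n$ and
$$
\|\vv\|_{L^p(\Om,\gamma-\alpha)}\le C\|f\|_{L^p(\Om,\gamma)} .
$$
\end{lemma}

\begin{proof}
For each set $E$ of Lemma \ref{paths}, with its path $\sigma$, put
$f_E=f\chi_E\in L^p(\R^n)$ and
$$
\vv_E(x)=\int_0^L f_E(x-\sigma(t))\,\sigma'(t)\,dt,
\qquad
g_E(x)=f_E(x-\sigma(L)).
$$
For $\varphi\in C_0^\infty(\R^n)$, Fubini's theorem gives
$$
\int\vv_E\cdot\nabla\varphi
=\int f_E(y)\int_0^L\frac{d}{dt}\varphi(y+\sigma(t))\,dt\,dy
=\int(g_E-f_E)\,\varphi ,
$$
that is, $\di\vv_E=f_E-g_E$.

Let $F=|f|d^\gamma$ in $\Om$. The integrand defining $\vv_E(x)$ vanishes unless
$y=x-\sigma(t)\in E$. In that case \eqref{geometry} shows that $x\in\Om$, that
$t\le r:=Cd(x)^\alpha$, and, since $\gamma\le0$, that
$d(x)^\gamma\le Cd(y)^\gamma$. So $\vv_E=0$ outside $\Om$. If the first side of
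$\sigma$ has direction $e$ and length $a$, then for $x\in\Om$
\begin{align*}
|\vv_E(x)|\,d(x)^{\gamma-\alpha}
&\le\frac Cr\int_0^{\min(r,L)}F(x-\sigma(t))\,dt\\
&\le C\,M_eF(x)+\frac Ca\int_0^LF(x-\sigma(t))\,dt ,
\end{align*}
the two terms covering the cases $r\le a$ and $r>a$. By \eqref{HL} and
Minkowski's inequality, $\|\vv_E\|_{L^p(\Om,\gamma-\alpha)}\le C\|F\|_p$.

We are left with $g=\sum_Eg_E$. This function vanishes outside $Q$, has zero
integral, and satisfies $\|g\|_p\le C\|f\|_p\le C\|F\|_p$. We apply to it the
standard integration in one variable at a time. Take coordinates in which
$Q=(0,\ell)^n$. Let $g_i$ be equal in $Q$ to the average of $g$ over
$x_1,\dots,x_i\in(0,\ell)$, and to zero outside $Q$, so that $g_0=g$ and
$g_n=0$. Define $\ww=(w_1,\dots,w_n)$ by
$$
w_i(x)=\int_0^\infty(g_{i-1}-g_i)(x-te_i)\,dt .
$$
Then $\di\ww=\sum_i(g_{i-1}-g_i)=g$. Since $g_{i-1}-g_i$ has zero integral on
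almost every line parallel to $e_i$, the function $w_i$ vanishes outside $Q$,
and $\|w_i\|_p\le\ell\|g_{i-1}-g_i\|_p\le2\ell\|g\|_p$. As $d^{\gamma-\alpha}$
is bounded on $Q$, the field $\vv=\ww+\sum_E\vv_E$ has the required properties.
\end{proof}

The main theorem follows by regularizing this field layer by layer.

\begin{theorem}
\label{main}
Let $\Om\subset\R^n$ be a H\"older $\alpha$ domain, $0<\alpha\le1$, and let
$1<p<\infty$ and $\beta\le1$. For every $f\in L_0^p(\Om,\beta-1)$ there is
$\uu\in W_0^{1,p}(\Om,\beta-\alpha)^n$, depending linearly on $f$, such that
$\di\uu=f$ in $\Om$ and
\begin{equation}
\label{estimate}
\|\uu/d\|_{L^p(\Om,\beta-\alpha)}+\|D\uu\|_{L^p(\Om,\beta-\alpha)}
\le C\|f\|_{L^p(\Om,\beta-1)} .
\end{equation}
\end{theorem}

\begin{proof}
Take $\vv$ from Lemma \ref{transport} with $\gamma=\beta-1$. Put
$\mu=\beta-\alpha$ and $G=|f|+|\vv|/d$ in $\Om$. By that lemma and
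\eqref{embedding},
\begin{equation}
\label{G}
\|G\|_{L^p(\Om,\mu)}\le C\|f\|_{L^p(\Om,\beta-1)} .
\end{equation}

The functions $\psi_k=\max\{0,\,1-|k-\log_2d|\}$, $k\in\Z$, add up to $1$ in
$\Om$. Each $\psi_k$ is Lipschitz with constant $C2^{-k}$ and is supported in
the compact set $A_k=\{2^{k-1}\le d\le2^{k+1}\}$. Since
$\di(\psi_k\vv)=\psi_kf+\nabla\psi_k\cdot\vv$, we have
$$
2^{-k}|\psi_k\vv|+|\di(\psi_k\vv)|\le C\,G\,\chi_{A_k}.
$$
Define
$$
\uu=\sum_{k\in\Z}\uu_k,\qquad \uu_k=T_{2^{k-2}}(\psi_k\vv).
$$
By Lemma \ref{regularization}, $\uu_k$ is supported in
$\{2^{k-2}\le d\le2^{k+2}\}$. So the sum is locally finite in $\Om$, with at
most five nonzero terms at each point, and $\di\uu=\sum_k\di(\psi_k\vv)=f$ in
$\Om$. The estimate in the same lemma gives
\begin{align*}
\int_\Om\Bigl(\frac{|\uu|}{d}+|D\uu|\Bigr)^pd^{\mu p}
&\le C\sum_k2^{k\mu p}\bigl(2^{-k}\|\uu_k\|_p+\|D\uu_k\|_p\bigr)^p\\
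&\le C\sum_k2^{k\mu p}\int_{A_k}G^p
\le C\int_\Om G^pd^{\mu p},
\end{align*}
which together with \eqref{G} is \eqref{estimate}.

The same computation for the tails of the series shows that it converges in
$W^{1,p}(\Om,\mu)^n$. Each $\uu_k$ is a $W^{1,p}$ field with compact support in
$\Om$, so it belongs to $W_0^{1,p}(\Om,\mu)^n$ by mollification. Therefore
$\uu$ does too.
\end{proof}

In \cite{DL}, where $n=2$, the boundary condition is expressed by the space
$W^{1,p}_{const}(\Om,\mu)$. It consists of those $\psi\in W^{1,p}(\Om,\mu)$ for
which
\begin{equation}
\label{const}
\int_\Om\curl\psi\cdot\nabla\phi=0
\qquad\text{for all }\phi\in W^{1,p'}(\Om,-\mu),
\end{equation}
with $\curl\psi=(\partial_2\psi,-\partial_1\psi)$. Theorems 3.1 and 3.2 of that
paper are contained in the following statement.

\begin{corollary}
\label{planar}
Let $\Om\subset\R^2$ be a H\"older $\alpha$ domain, $1<p<\infty$ and
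$\beta\le1$. For every $f\in L_0^p(\Om,\beta-1)$ there is
$\uu\in W^{1,p}_{const}(\Om,\beta-\alpha)^2$ which satisfies $\di\uu=f$ and
\eqref{weighted}.
\end{corollary}

\begin{proof}
For fixed $\phi$, the integral in \eqref{const} is a continuous function of
$\psi\in W^{1,p}(\Om,\mu)$ by H\"older's inequality. It vanishes for
$\psi\in C_0^\infty(\Om)$ because $\di\curl\psi=0$. Hence
$W_0^{1,p}(\Om,\mu)\subset W^{1,p}_{const}(\Om,\mu)$, and Theorem \ref{main}
applies.
\end{proof}

\section{External cusps and optimality}
\label{cusps}

For $0<\alpha\le1$ consider
\begin{equation}
\label{cusp}
\Om=\bigl\{(x,y)\in\R^2: 0<x<1,\ |y|<x^{1/\alpha}\bigr\}.
\end{equation}
This is a H\"older $\alpha$ domain, since it is given by $x>|y|^\alpha$ near
the origin and its boundary is Lipschitz elsewhere. Theorem \ref{main} with
$\beta=\alpha$ gives a continuous linear right inverse of the divergence from
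$L_0^p(\Om,\alpha-1)$ into the unweighted space $W_0^{1,p}(\Om)^2$. This is
\cite[Theorem 4.1]{DL}, on which the analysis of the Stokes equations in that
paper rests. No study of traces is needed here, and neither is the restriction
$\alpha>1-1/p$.

The exponent $\alpha-1$ cannot be increased \cite[Theorem 4.2]{DL}. We include
a proof, which applies the integration by parts used there to a rescaled bump
function.

\begin{theorem}
Let $\Om$ be given by \eqref{cusp} and let $\gamma\le0$. Suppose that every
$f\in L_0^p(\Om,\gamma)$ is the divergence of some $\uu\in W_0^{1,p}(\Om)^2$
with $\|D\uu\|_{L^p(\Om)}\le C\|f\|_{L^p(\Om,\gamma)}$. Then
$\gamma\le\alpha-1$.
\end{theorem}

\begin{proof}
Fix a nonzero $\zeta\in C_0^\infty(0,1)$ with $\zeta\ge0$. For
$0<\varepsilon<1/2$ put $\delta=\varepsilon^{1/\alpha}\le\varepsilon$ and
$$
w(x,y)=\zeta(x/\varepsilon-1)\,\zeta(y/\delta),\qquad f=\partial_xw .
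$$
The rectangle $(\varepsilon,2\varepsilon)\times(0,\delta)$ lies in $\Om$, so
$d\ge c\,\delta$ on $\supp w$. Thus $f\in L_0^p(\Om,\gamma)$ and
$\|f\|_{L^p(\Om,\gamma)}
\le C\varepsilon^{-1}\delta^\gamma(\varepsilon\delta)^{1/p}$.
Let $\uu$ be a corresponding solution and let $\varphi=\varphi(x)$ be a
primitive of $\zeta(x/\varepsilon-1)$. Since $\uu\in W_0^{1,p}(\Om)^2$, we may
integrate by parts to obtain
$$
c\,\varepsilon\delta=\int_\Om w\,\varphi'=-\int_\Om f\varphi
=\int_\Om u_1\varphi'=-\int_\Om y\,\varphi'\,\partial_yu_1 .
$$
The part of $\Om$ where $\varphi'\ne0$ has area at most $C\varepsilon\delta$,
and $|y|\le C\delta$ on it. By H\"older's inequality,
$$
\varepsilon\delta
\le C\delta\,(\varepsilon\delta)^{1/p'}\|D\uu\|_{L^p(\Om)}
\le C\delta^{2+\gamma}.
$$
Hence $\delta^\alpha\le C\delta^{1+\gamma}$ for all small $\delta$, which
forces $\gamma\le\alpha-1$.
\end{proof}

\end{document}
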